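\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\th}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_t}

\begin{document}

\begin{center}
\LARGE\bf On the graded shape of a tridiagonal pair
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $A,A^*$ be a tridiagonal pair over an arbitrary field, with eigenspaces
$\{V_i\}_{i=0}^d$, $\{V^*_i\}_{i=0}^d$ and shape $\rho_i=\dim V_i$. Nomura and
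Terwilliger proved that $\rho_i\le\rho_0\binom di$. We filter the underlying
space by the number of times that $A^*$ must be applied in order to reach a
vector from $V^*_0$. This refines the shape to a polynomial $\rho(z,t)$. We bound
$\rho(z,t)$ coefficientwise by $\rho_0\chi_\xi(z,t)$, where $\chi_\xi$ is an
explicit polynomial and $\xi$ is a partition of $d$ that depends only on how the
powers of $A$ map $V^*_0$ into the spaces $V^*_i$. The bound applies to reducible
pairs as well. Its weakest case replaces $\binom di$ by a Gaussian binomial
coefficient. We show that the bound is an equality for every tridiagonal pair
with base $\beta\ne-2$, and we give an example which shows that this restriction
cannot be removed.
\end{abstract}

\section{Introduction}

We work over a field $\K$. Our subject is the following object; the star in it is
only a label.

\begin{definition}[{\cite[Definition 1.1]{ITT}}]
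A {\em tridiagonal pair} on a nonzero finite-dimensional vector space $V$ consists
of two diagonalizable linear maps $A,A^*$ that have no common invariant subspace
besides $0$ and $V$, and whose eigenspaces can be listed as $V_0,V_1,\ldots$ and
$V^*_0,V^*_1,\ldots$ so that
\begin{equation}\label{eq:td}
A^*V_i\subseteq V_{i-1}+V_i+V_{i+1},\qquad
AV^*_i\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}.
\end{equation}
Here and below, a space whose index is out of range is zero.
\end{definition}

We need some facts from \cite[Lemma 4.5, Theorems 4.6, 11.1, Corollary 5.7]{ITT}.
Both lists end at the same index $d$, the {\em diameter}. The spaces $V_i,V^*_i$
have the same dimension $\rho_i$, and $\{\rho_i\}_{i=0}^d$ is the {\em shape}. Let
$\th_i,\th^*_i$ be the corresponding eigenvalues. There is a decomposition
$V=U_0\oplus\cdots\oplus U_d$ such that
\begin{equation}\label{eq:split}
(A-\th_i)U_i\subseteq U_{i+1},\qquad (A^*-\th^*_i)U_i\subseteq U_{i-1}.
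\end{equation}
Finally, there is a scalar $\beta$, the {\em base}, such that both eigenvalue
sequences satisfy
\begin{equation}\label{eq:rec}
u_n-(\beta+1)u_{n+1}+(\beta+1)u_{n+2}-u_{n+3}=0.
\end{equation}
Solutions of \eqref{eq:rec} will be called {\em recurrent}. The base is unique for
$d\ge3$ and arbitrary for $d\le2$.

Nomura and Terwilliger \cite[Theorem 1.3]{NT} proved that
\begin{equation}\label{eq:NT}
\rho_i\le\rho_0\binom di\qquad(0\le i\le d).
\end{equation}
We will relax the hypothesis of irreducibility, refine the left side of
\eqref{eq:NT}, and lower the right side. This calls for three definitions.

\begin{definition}
Let each of $\{\th_i\}_{i=0}^d$, $\{\th^*_i\}_{i=0}^d$ consist of distinct scalars.
A {\em split pair} is a pair of linear maps $A,A^*$ on a finite-dimensional space
$V=U_0\oplus\cdots\oplus U_d$ that satisfies \eqref{eq:split}, and satisfies
\eqref{eq:td} with $V_i=\ker(A-\th_i)$ and $V^*_i=\ker(A^*-\th^*_i)$. Some $U_i$
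may be zero. The pair is {\em cyclic} whenever $V^*_0=U_0$ generates $V$ under
$A,A^*$.
\end{definition}

Every tridiagonal pair is a cyclic split pair. For any split pair $A$ and $A^*$
are diagonalizable, and we write $E_i,E^*_i$ for the projections onto $V_i,V^*_i$.
Let $\D$ be the algebra generated by $A$, and let $\D_n$ be the span of
$I,A,\ldots,A^n$.

\begin{definition}
For a cyclic split pair, let $V^{(n)}$ be the sum of the spaces $wV^*_0$, where $w$
runs over the words in $A,A^*$ that contain $A^*$ at most $n$ times. The
{\em graded shape} is
\[
\rho(z,t)=\sum_{i,n}\rho_{i,n}z^it^n,\qquad
\rho_{i,n}=\dim E_iV^{(n)}-\dim E_iV^{(n-1)}.
\]
Thus $\rho(z,1)=\sum_i\rho_iz^i$, where $\rho_i=\dim V_i$.
\end{definition}

\begin{definition}
For a partition $\xi=(d_1,\ldots,d_N)$ put $|\xi|=\sum_ld_l$ and
$\sigma_\xi(i)=\sum_l\min(d_l,i)$. If $\xi\neq\emptyset$, obtain $\xi^-$ by
subtracting $1$ from one largest part, and obtain $\xi^\circ$ by deleting that part.
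Define $\chi_\emptyset=1$ and
\begin{equation}\label{eq:chi}
\chi_\xi(z,t)=\chi_{\xi^-}(z,t)+z^{|\xi|}\chi_{\xi^\circ}(t/z,t).
\end{equation}
\end{definition}

By induction,
\begin{equation}\label{eq:special}
\chi_\xi(z,1)=\prod_{l=1}^N(1+z+\cdots+z^{d_l}),\qquad
\chi_{(1^d)}(z,t)=\sum_{i=0}^d\gauss diz^i,
\end{equation}
where $\gauss di$ is the Gaussian binomial coefficient. For instance
$\chi_{(2,2)}=1+(1+t)z+(1+t+t^2)z^2+(1+t)z^3+z^4$. Inequalities between
polynomials are meant coefficientwise. Here are our results.

\begin{theorem}\label{thm:bound}
Consider a cyclic split pair and a partition $\xi$ of $d$. Assume one of the
following.
\begin{itemize}
\item[\rm(i)] $E^*_i\D V^*_0=E^*_i\D_{\sigma_\xi(i)}V^*_0$ for $0\le i\le d$.
\item[\rm(ii)] The pair has a base $\beta\ne-2$, $\rho_0=1$, and
$\dim E^*_i\D V^*_0\le\sigma_\xi(i)-i+1$ for $0\le i\le d$.
\end{itemize}
Then $\rho(z,t)\le\rho_0\,\chi_\xi(z,t)$.
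\end{theorem}

Condition (i) always holds for $\xi=(1^d)$. This gives the following result,
which becomes \eqref{eq:NT} at $t=1$.

\begin{corollary}\label{cor:gauss}
Every cyclic split pair, and so every tridiagonal pair, satisfies
$\sum_n\rho_{i,n}t^n\le\rho_0\gauss di$ for $0\le i\le d$.
\end{corollary}

For a tridiagonal pair, the best choice of $\xi$ gives the exact value.

\begin{theorem}\label{thm:exact}
Consider a tridiagonal pair over any field, with base $\beta\ne-2$. There is a
unique partition $\xi$ of $d$ such that
\[
\dim E^*_i\D V^*_0=\rho_0\bigl(\sigma_\xi(i)-i+1\bigr)\qquad(0\le i\le d).
\]
For this partition $\rho(z,t)=\rho_0\,\chi_\xi(z,t)$.
\end{theorem}

\begin{theorem}\label{thm:BI}
There is a tridiagonal pair over $\mathbb C$ with $d=5$, $\rho_0=1$ and $\beta=-2$
whose graded shape differs from $\chi_\xi(z,t)$ for every partition $\xi$.
\end{theorem}

We comment on earlier work. The known strengthenings of \eqref{eq:NT} are cases of
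\cite[Conjecture 10.6]{NT}, which asserts that $\rho(z,1)=\rho_0\chi_\xi(z,1)$ for
some $\xi$. Ito and Terwilliger obtained this over $\mathbb C$ for Krawtchouk type
\cite[Theorem 8.3]{IT:Krawt}, and for $\beta=q^2+q^{-2}$ with $q$ not a root of
unity \cite{IT:nonnil,IT:aug}, by writing $V$ as a tensor product. Ito \cite{Ito}
has announced such a description for all tridiagonal pairs over $\mathbb C$. The
pairs with $\rho_0=1$ are classified over any field in \cite{INT}, by data that do
not exhibit the shape. Setting $t=1$ in Theorem \ref{thm:exact} gives the product
formula for $\beta\ne-2$. Our results go past that formula in three ways: they
cover reducible pairs, they read off the exponents $d_l$ from the spaces
$E^*_i\D V^*_0$, and they determine the whole filtration.

Several ideas come from elsewhere. The filtration is modelled on the fusion
product of Feigin and Loktev \cite{FL}. The relations in Proposition
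\ref{prop:span} are modelled on the presentation of $\mathfrak{sl}_2$ fusion
products by Chari and Venkatesh \cite{CV}; see also \cite{FF}. For $\xi=(1^d)$ our
spanning words are those of \cite{IT:shape,IT:aug}. The construction in Section
\ref{sec:double} is a form of the tensor product with a two-dimensional evaluation
module \cite{IT:qRacah,IT:aug}. Strings go back to Chari and Pressley \cite{CP}.

Theorems \ref{thm:bound}, \ref{thm:exact}, \ref{thm:BI} are proved in Sections
\ref{sec:bound}, \ref{sec:exact}, \ref{sec:BI} respectively. The reducible case of
Theorem \ref{thm:bound} is needed in the proof of Theorem \ref{thm:exact}.

\section{The raising and lowering maps}

By a {\em module} we mean a finite-dimensional space $V=U_0\oplus\cdots\oplus U_d$
with linear maps $R,L$ such that $RU_i\subseteq U_{i+1}$ and
$LU_i\subseteq U_{i-1}$. We call $U_i$ {\em level $i$}, and write $F_i$ for the
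projection onto it. Submodules are required to be invariant under $R$, $L$ and the
$F_i$. Given the two eigenvalue sequences, put
\[
A=R+\sum_i\th_iF_i,\qquad A^*=L+\sum_i\th^*_iF_i.
\]
The module is {\em tridiagonal} whenever $A,A^*$ is a split pair. This property
passes to submodules, quotients and direct sums. A tridiagonal pair gives a simple
tridiagonal module. The property is also preserved when
$(U_i,R,L,\th_i,\th^*_i)$ is replaced by the {\em reversal}
$(U_{d-i},L,R,\th^*_{d-i},\th_{d-i})$, or by the {\em dual}
$(U_i^\vee,L^{\rm t},R^{\rm t},\th^*_i,\th_i)$.

For $u\in U_r$ and a polynomial $p$, Newton interpolation gives
\begin{equation}\label{eq:newton}
p(A)u=\sum_{b=0}^{d-r}p[\th_r,\ldots,\th_{r+b}]\,R^bu,
\end{equation}
where the brackets denote divided differences. Hence on $U_r$ the map $F_hE_h$ is a
nonzero multiple of $R^{h-r}$ if $r\le h$, and is zero if $r>h$. By reversal,
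$F_hE^*_h$ is a nonzero multiple of $L^{r-h}$ if $r\ge h$, and is zero if $r<h$.
Counting dimensions, $F_h$ maps each of $V_h,V^*_h$ bijectively onto $U_h$.

\begin{lemma}\label{lem:translate}
For a cyclic split pair the following hold.
\begin{itemize}
\item[\rm(i)] $F_i$ maps $E^*_i\D_nU_0$ bijectively onto $\sum_{b=i}^nL^{b-i}R^bU_0$.
\item[\rm(ii)] $V^{(n)}$ is the sum of the spaces $wU_0$, over the words $w$ in $R,L$
that contain $L$ at most $n$ times. Moreover $\dim E_iV^{(n)}=\dim F_iV^{(n)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:newton}, $\D_nU_0=\sum_{b\le n}R^bU_0$. Now apply $F_iE^*_i$.

(ii) On each level, $R$ differs from $A$ by a scalar and $L$ differs from $A^*$ by a
scalar. This gives the first assertion. So $V^{(n)}=\bigoplus_iF_iV^{(n)}$, and $A$
is block triangular on this sum with diagonal blocks $\th_i$.
\end{proof}

Given $v\in U_0$, we write
\[
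w_{i,b}=L^{b-i}R^bv\quad(0\le i\le b),\qquad
\Omega_i=\operatorname{Span}\{w_{i,b}\mid b\ge i\},
\]
and $w_{i,b}=0$ for other indices. We call $V$ {\em sharp} whenever $U_0=\K v\ne0$
and $v$ generates $V$. In that case $w_{0,b}=\zeta_bv$ for some scalars
$\{\zeta_b\}_{b=0}^d$, called the {\em split sequence}.

\begin{lemma}[{\cite[Theorem 3.1]{INT}}]\label{lem:INT}
Assume that the eigenvalue sequences are recurrent. There is a tridiagonal pair
with these eigenvalues, with $\rho_0=1$ and with split sequence $\{\zeta_b\}_{b=0}^d$
if and only if $\zeta_0=1$, $\zeta_d\ne0$ and
$\sum_b\zeta_b\prod_{n=b+1}^d(\th_0-\th_n)(\th^*_0-\th^*_n)\ne0$.
\end{lemma}

\section{Reducing to the words $\W_\xi$}

In this section $V$ is a tridiagonal module generated by a subspace
$X\subseteq U_0$. Let $V_{\le m}$ be the sum of the spaces $wX$, over the words $w$
in $R,L$ of length at most $m$. Then
\[
M=\bigoplus_m V_{\le m}/V_{\le m-1}
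\]
is a module generated by $X$, on which $R$ and $L$ raise $m$ by one. Let
$\rho_{i,n}$ be the dimension of the part of $M$ with level $i$ and $m=i+2n$, and
define $\rho(z,t)$ accordingly. For $X=U_0$ this is the graded shape, by Lemma
\ref{lem:translate}(ii).

The next lemma plays the role of the higher order Serre relations
\cite[Chapter 7]{Lus}.

\begin{lemma}\label{lem:key}
Let $u$ lie in level $r$ of a subquotient of $M$, and let $e\geq0$ and $0\le i\le j$.
Assume $R^{e+1}u=0$, and $L^jR^bu=0$ for $0\le b\le i+j$. Then $R^{j-i}L^jR^eu=0$.
The same is true with $R,L$ interchanged.
\end{lemma}

\begin{proof}
We may assume $e>i+j$ and $r+e\le d$. Put $h=r+e-i$ and
$\tau=(\la-\th_r)\cdots(\la-\th_{r+e-1})$. Let $\bar\tau$ be the polynomial of degree
at most $i+j$ that agrees with $\tau$ at $\th_{h-j},\ldots,\th_{r+e}$. Choose a
polynomial $p$ that agrees with $\tau-\bar\tau$ at $\th_l$ for $l\le r+e$, and
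vanishes at $\th_l$ for $r+e<l\le d$. The numbers $p_b=p[\th_r,\ldots,\th_{r+b}]$
satisfy $p_e=1$, and $p_b=0$ for $i+j<b<e$.

Since $p(\th_l)=0$ for $l\ge h-j$, \eqref{eq:td} gives $F_hE_hA^{*j}p(A)=0$. Expand
this on $U_r$ using \eqref{eq:newton}. We get a linear relation among words in
$R,L$, in which a word containing $L$ exactly $j'$ times has length $h-r+2j'$. Only
the words with $j'=j$ survive in $M$. Therefore, on level $r$ of $M$,
\[
\sum_b\eta_b\,p_b\,R^{e+j-i-b}L^jR^b=0,
\]
where the sum is over $0\le b\le d-r$ with $0\le r+b-j\le h$, and each $\eta_b$ is
nonzero. Apply this to $u$. Every term vanishes except the one with $b=e$, which
gives the result. For the last assertion, use the corresponding relation for the
reversal of $V$.
\end{proof}

\begin{definition}
For a word $w$ in $R,L$, obtain $\bar w$ by interchanging the two letters. Define
$\W_\emptyset=\{1\}$ and
\[
\W_\xi=\W_{\xi^-}\cup\{\bar wR^{|\xi|}\mid w\in\W_{\xi^\circ}\}.
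\]
\end{definition}

Comparing with \eqref{eq:chi}, we obtain $\chi_\xi(z,t)$ from the sum of the words in
$\W_\xi$ by substituting $z$ for $R$ and $t/z$ for $L$. The set $\W_{(1^d)}$
consists of the words $\cdots R^{a_3}L^{a_2}R^{a_1}$ with $d\ge a_1>a_2>\cdots>0$.

\begin{proposition}\label{prop:span}
Let $Y$ be a subspace of one level of a subquotient of $M$. Assume that
\begin{equation}\label{eq:null}
L^jR^bY=0\qquad\text{whenever $j>b$ or $b>\sigma_\xi(b-j)$.}
\end{equation}
Then the submodule generated by $Y$ is $\sum_{w\in\W_\xi}wY$. The same is true with
$R,L$ interchanged.
\end{proposition}

\begin{proof}
We prove both assertions together by induction on $e=|\xi|$. By symmetry we need
only treat the first. If $e=0$ then $RY=LY=0$. Let $e\ge1$, put $Y'=R^eY$, and note
that $RY'=0$. We claim that
\[
R^kL^jY'=0\qquad\text{whenever $k>j$ or $j>\sigma_{\xi^\circ}(j-k)$.}
\]
First suppose that $i=j-k\ge0$ and $j>\sigma_{\xi^\circ}(i)$. For $j\le b\le i+j$,
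\[
\sigma_\xi(b-j)\le b-j+\sigma_{\xi^\circ}(b-j)\le b-j+\sigma_{\xi^\circ}(i)<b.
\]
So $L^jR^bY=0$ for all $b\le i+j$, and Lemma \ref{lem:key} gives $R^kL^jY'=0$. This
includes the case $k=j\ge1$. Together with $RY'=0$, it therefore covers $k>j$, and
the claim is proved.

By induction, the submodule generated by $Y'$ is
$\sum_{w\in\W_{\xi^\circ}}\bar wR^eY$. Modulo this submodule $Y$ satisfies
\eqref{eq:null} for $\xi^-$, because $\sigma_{\xi^-}=\min(\sigma_\xi,e-1)$. A second
use of induction finishes the proof.
\end{proof}

Taking $Y=X$, for which the relations with $j>b$ are automatic, we get the
following.

\begin{corollary}\label{cor:null}
Assume that $L^{b-i}R^bX=0$ in $M$ whenever $0\le i\le b$ and $b>\sigma_\xi(i)$. Then
$\rho(z,t)\le(\dim X)\chi_\xi(z,t)$.
\end{corollary}

\begin{corollary}\label{cor:unique}
Let $V,V'$ be sharp tridiagonal modules with the same eigenvalues and the same split
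sequence. If $V$ is simple, then $V$ is a quotient of $V'$.
\end{corollary}

\begin{proof}
Let $v,v'$ be the generators, and let $N\subseteq V\oplus V'$ be generated by
$u=(v,v')$. Since $L^bR^bu=\zeta_bu$, Corollary \ref{cor:null} applies to $N$ with
$\xi=(1^d)$. So level $0$ of $N$ is $\K u$. Hence $N\cap V$ does not contain $v$, and
is zero. Thus $N\cong V'$, and $N$ projects onto $V$.
\end{proof}

\section{The proof of Theorem \ref{thm:bound}}\label{sec:bound}

Part (i) of Theorem \ref{thm:bound} needs nothing more. In preparation for part
(ii) and for the later sections, assume that the eigenvalue sequences are
recurrent, and extend them to recurrent sequences on $\mathbb Z$. Put
$\delta_r=\th_{r+1}-\th_r$, $\delta^*_r=\th^*_{r+1}-\th^*_r$ and
\[
\ep_r=(\beta+1)(\delta_r\delta^*_r-\delta_{r+1}\delta^*_{r+1}),\qquad
\nu=(\th_d-\th_0)\delta^*_0-\delta_{d-1}(\th^*_d-\th^*_0).
\]
Consider the relations
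\begin{align}
R^3L-(\beta+1)R^2LR+(\beta+1)RLR^2-LR^3&=\ep_rR^2&&\text{on }U_r,\label{eq:C1}\\
RL^3-(\beta+1)LRL^2+(\beta+1)L^2RL-L^3R&=\ep_rL^2&&\text{on }U_{r+2},\label{eq:C2}\\
RLR^d-R^dLR&=\nu R^d&&\text{on }U_0.\label{eq:C3}
\end{align}
Relation \eqref{eq:C2} is \eqref{eq:C1} for the dual. The next lemma adapts
calculations from \cite[Section 12]{ITT} and \cite{T}.

\begin{lemma}\label{lem:cubic}
A module satisfies the first inclusion in \eqref{eq:td} for all $i$ if and only if it
satisfies \eqref{eq:C3}, and \eqref{eq:C1} for all $r$. If $\th_{-1}\ne\th_d$ then
\eqref{eq:C3} may be omitted. The second inclusion in \eqref{eq:td} is equivalent to
the first one for the dual.
\end{lemma}

\begin{proof}
The last assertion is clear, and for $d\le1$ all the conditions hold. Let $d\ge2$. By
\eqref{eq:rec} there are scalars $\gamma,\varrho$ such that
$\phi(x,y)=x^2-\beta xy+y^2-\gamma(x+y)-\varrho$ satisfies
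$\phi(\th_n,y)=(y-\th_{n-1})(y-\th_{n+1})$ for all $n$. Put
\[
\Theta=[A,\;A^2A^*-\beta AA^*A+A^*A^2-\gamma(AA^*+A^*A)-\varrho A^*].
\]
Then $E_i\Theta E_j=(\th_i-\th_j)\phi(\th_i,\th_j)E_iA^*E_j$. The scalar here vanishes
exactly when $|i-j|\le1$, or $\{i,j\}=\{0,d\}$ and $\th_{-1}=\th_d$.

Write $A^*=L+K$ and expand $\Theta$ on $U_r$ by \eqref{eq:newton}. The coefficient of
$R^mLR^n$ or $R^mKR^n$ is a divided difference of $(x-y)\phi(x,y)$, of order $m$ in
$x$ and $n$ in $y$. For $R^mLR^n$ with $m+n\le2$, and for $R^mKR^n$ with $m+n\le1$,
it involves only points $(\th_i,\th_j)$ with $|i-j|\le1$, and so is zero. For $m+n=3$
the terms with $L$ give the left side of \eqref{eq:C1}, and the terms with $K$
cancel by \eqref{eq:rec}. The remaining terms add up to
\[
(\beta+1)\bigl(\th^*_r\delta_r-\th^*_{r+1}(\delta_r+\delta_{r+1})
+\th^*_{r+2}\delta_{r+1}\bigr)R^2=-\ep_rR^2.
\]
So \eqref{eq:C1} holds for all $r$ if and only if $\Theta=0$.

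Assume $\Theta=0$. We have $E_0A^*E_d=0$ by \eqref{eq:split}. For $u\in U_0$, compute
$E_dA^*(A-\th_{d-1})u$ once from \eqref{eq:split} and once by writing $u=\sum_jE_ju$.
This gives
\[
(\th_0-\th_{d-1})E_dA^*E_0u=E_dLRu-RLE_du+\nu E_du.
\]
On $U_0$ the map $E_d$ is a nonzero multiple of $R^d$, and $E_0U_0=V_0$. Hence
$E_dA^*E_0=0$ if and only if \eqref{eq:C3} holds.
\end{proof}

Now suppose $\beta\ne-2$. Extending $\K$ if necessary, write $\beta=q^2+q^{-2}$, with
$q=1$ if $\beta=2$. Let $\LL$ be the two-dimensional space of sequences $f$ on
$\mathbb Z$ with $f(n-1)+f(n+1)=(q+q^{-1})f(n)$. Let $[n]$ be the member of $\LL$
with $[0]=0$ and $[1]=1$. Then $[2]^2=\beta+2\ne0$. So there are $g,g^*\in\LL$ with
$g(2r+1)=\delta_r$ and $g^*(2r+1)=\delta^*_r$, and summing gives
\begin{equation}\label{eq:g}
\th_i-\th_j=[i-j]\,g(i+j),\qquad\th^*_i-\th^*_j=[i-j]\,g^*(i+j).
\end{equation}
Thus $[n]\ne0$ for $1\le n\le d$, and $g(n)g^*(n)\ne0$ for $1\le n\le2d-1$. The
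product of two members of $\LL$ is recurrent. Hence a recurrent sequence that
vanishes at $n=i$ and $n=i+1$ is a multiple of $[n-i][n-i-1]$.

\begin{proposition}\label{prop:dim}
Assume $\beta\ne-2$. Let $V$ be a tridiagonal module generated by a vector $v\in U_0$,
and let $\xi$ be a partition with $\dim\Omega_i\le\sigma_\xi(i)-i+1$ for
$0\le i\le d$. Then $\rho(z,t)\le\chi_\xi(z,t)$.
\end{proposition}

\begin{proof}
We verify the hypothesis of Corollary \ref{cor:null} for $X=\K v$. It holds for $i=0$
because $\Omega_0=\K v$, and it is trivial for $i>d$. Let $1\le i\le d$. The vectors
$w_{i,b}$ with $i\le b\le\sigma_\xi(i)+1$ are dependent, so one of them is a
combination of its predecessors. For that $b$ and for $j=b-i$ we have $L^jR^bv=0$ in
$M$. It suffices to show that this equation implies $L^{j+1}R^{b+1}v=0$ in $M$. We
may assume $j\ge1$ and $b<d$.

In $M$, relations \eqref{eq:C1}, \eqref{eq:C2} hold with right side zero, and
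$Lv=LRv=0$. So the two sequences below are recurrent and start with two zeros.
Hence for some $u,u'\in M$,
\begin{align*}
R^{b+1-n}LR^nv&=[n][n-1]\,u&&(0\le n\le b+1),\\
L^{n-i}RL^{b+1-n}R^bv&=[n-i][n-i-1]\,u'&&(i\le n\le b+1).
\end{align*}
Comparing these at $n=b$ and $n=b+1$, we get $[b][b-1]L^ju=[j][j-1]u'$ and
$[b+1][b]L^ju=[j+1][j]u'$. Since $[b-1][j+1]-[b+1][j-1]=[2][i]$, eliminating $u'$
gives $[b][2][i]L^ju=0$. Therefore $L^{j+1}R^{b+1}v=[b+1][b]L^ju=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Assume (i), and let $b\ge i$ with $b>\sigma_\xi(i)$. By Lemma \ref{lem:translate}(i),
$L^{b-i}R^bU_0$ lies in the sum of the spaces $L^{b'-i}R^{b'}U_0$ with $b'<b$. So it
vanishes in $M$, and Corollary \ref{cor:null} applies. If (ii) holds, use Lemma
\ref{lem:translate}(i) and Proposition \ref{prop:dim}.
\end{proof}

\section{The double of a module}\label{sec:double}

In this section $\beta$ is arbitrary. Let $\alpha,\alpha^*$ be sequences on
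$\mathbb Z$ that satisfy $u_{h-1}+u_{h+1}=\beta u_h$. Define $s,s^*$ by
$s_0=s^*_0=0$, $s_{h+1}-s_h=\alpha_h$ and $s^*_{h+1}-s^*_h=\alpha^*_h$.

\begin{definition}
Let $W=W_0\oplus\cdots\oplus W_{d-1}$ be a module. Its {\em double} $\widehat W$ is
the space $W\oplus W$, with level $i$ equal to $W_i\oplus W_{i-1}$ and with
\begin{align*}
R(w,0)&=(Rw,\alpha_hw),&R(0,w)&=(0,Rw),\\
L(w,0)&=(Lw,0),&L(0,w)&=(\alpha^*_hw,Lw)\qquad(w\in W_h).
\end{align*}
\end{definition}

The dual of $\widehat W$ is the double of the dual of $W$, with $\alpha,\alpha^*$
interchanged. We use primes for objects attached to $W$. For $v'\in W_0$ and
$v=(v',0)$ the definition gives
\begin{equation}\label{eq:wdouble}
w_{i,b}=\bigl(w'_{i,b}+s_b(s^*_b-s^*_i)w'_{i,b-1},\;\;s_bw'_{i-1,b-1}\bigr).
\end{equation}

\begin{lemma}\label{lem:gen}
Let $W$ be sharp. Then $(v',0)$ and $(0,v')$ generate $\widehat W$. If $W$ is also
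simple, then every nonzero submodule of $\widehat W$ is nonzero in level $0$ or
level $1$.
\end{lemma}

\begin{proof}
The vectors $w$ for which both $(w,0)$ and $(0,w)$ lie in a given submodule form a
submodule of $W$. This gives the first assertion. For the second, apply the first
to the dual and take annihilators.
\end{proof}

\begin{lemma}\label{lem:double}
Put
\[
\ep_h=(\beta+1)(\alpha_{h+1}\alpha^*_{h+1}-\alpha_h\alpha^*_h),\qquad
\ep'_h=(\beta+1)(\alpha_{h+1}\alpha^*_{h+2}-\alpha_h\alpha^*_{h+1}).
\]
If $W$ satisfies \eqref{eq:C1}, \eqref{eq:C2} with the constants $\ep'$, then
$\widehat W$ satisfies them with the constants $\ep$.
\end{lemma}

\begin{proof}
The expression $\alpha_h\alpha^*_{h+1}-\alpha_{h+1}\alpha^*_h$ is independent of $h$,
so $\ep'$ is symmetric in $\alpha,\alpha^*$. By duality it is enough to check
\eqref{eq:C1}. For $w\in W_h$ and $0\le n\le3$, the word $R^{3-n}LR^n$ sends $(0,w)$ to
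\[
\bigl(\alpha^*_{h+n}R^3w,\;\;R^{3-n}LR^nw+\alpha^*_{h+n}(s_{h+3}-s_{h+n})R^2w\bigr).
\]
It sends $(w,0)$ to the vector with components
\begin{gather*}
R^{3-n}LR^nw+\alpha^*_{h+n-1}m_nR^2w,\\
m'_nR^{2-n}LR^nw+m_nR^{3-n}LR^{n-1}w+\alpha^*_{h+n-1}m_nm'_nRw,
\end{gather*}
where $m_n=s_{h+n}-s_h$ and $m'_n=s_{h+2}-s_{h+n-1}$. Add these with the coefficients
in \eqref{eq:C1}, using $s_{h+3}-s_h=(\beta+1)\alpha_{h+1}$ for all $h$. The results are
$(0,\ep_{h+1}R^2w)=\ep_{h+1}R^2(0,w)$ and $\ep_h(R^2w,m_2Rw)=\ep_hR^2(w,0)$.
\end{proof}

\section{Orbits and strings}

From here to the end of Section \ref{sec:exact}, the field $\K$ is algebraically
closed and $\beta\ne-2$.

We choose a sequence $k$ such that $g(m)g^*(n)-k_{m+n}$ depends only on $n-m$. If
$q\ne1$, write $g(n)=g_+q^n+g_-q^{-n}$, similarly for $g^*$, and put
$k_n=g_+g^*_+q^n+g_-g^*_-q^{-n}$. If $q=1$, then $2\ne0$ in $\K$ and $g,g^*$ are
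polynomials of degree at most one; put $k_n=g(n/2)g^*(n/2)$. In both cases
$k_{n-1}-[2]k_n+k_{n+1}$ is a constant $\gamma$. Define
\[
C(\la,\mu)=\la^2-[2]\la\mu+\mu^2-\gamma(\la+\mu)-\varrho,
\]
with $\varrho$ chosen so that $C(k_0,k_1)=0$.

\begin{definition}
An {\em orbit} is a sequence $\{x_n\}_{n\in\mathbb Z}$ in a commutative $\K$-algebra
such that $C(x_0,x_1)=0$ and $x_{n-1}-[2]x_n+x_{n+1}=\gamma$ for all $n$.
\end{definition}

An orbit satisfies $C(x_n,\mu)=(\mu-x_{n-1})(\mu-x_{n+1})$ for all $n$. Shifts and
reflections of orbits are orbits. In particular $\kappa_n=k_{2d+n}$ is an orbit.

\begin{lemma}\label{lem:rank}
For orbits $x,y$, all $2\times2$ minors of the matrix $(x_{n-m}-y_{n+m})_{m,n}$
vanish.
\end{lemma}

\begin{proof}
The rows and columns satisfy the recurrence that defines $\LL$. So it suffices to
consider $m,n\in\{0,1\}$, where the minor is $C(y_1,x_0)-C(x_0,y_1)=0$.
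\end{proof}

For $d\ge1$, choose {\em reduced} eigenvalue sequences $\{\th'_i\}_{i=0}^{d-1}$,
$\{\th^{*\prime}_i\}_{i=0}^{d-1}$ that satisfy \eqref{eq:g} with $g(n+1),g^*(n+1)$ in
place of $g(n),g^*(n)$. Each is recurrent and has distinct terms. For them
$k'_n=k_{n+2}$, so $C$ and $\kappa$ are unchanged.

Let $x$ be an orbit in $\K$ with $x_0\ne\kappa_0$. By Lemma \ref{lem:rank} there are
$a,a^*\in\LL$ such that
\begin{equation}\label{eq:a}
a(m)a^*(n)=x_{n-m}-k_{m+n}.
\end{equation}
Note that $a(d)\ne0$. The {\em double along $x$} is the double with
$\alpha_h=a(2h+1)$ and $\alpha^*_h=a^*(2h+1)$. For it, $s_b=[b]a(b)$ and
$s^*_b-s^*_i=[b-i]a^*(b+i)$.

\begin{lemma}\label{lem:doubletd}
If $W$ is tridiagonal for the reduced eigenvalues, then its double along $x$ is
tridiagonal.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:cubic}. We have $\ep_h=(\beta+1)(k_{4h+2}-k_{4h+6})$ and
$\ep'_h=(\beta+1)(k_{4h+4}-k_{4h+8})$. By \eqref{eq:a} these are the constants of
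Lemma \ref{lem:double}, so \eqref{eq:C1} holds. For $w\in W_0$ we have
$R^d(w,0)=(0,s_dR^{d-1}w)$. Therefore \eqref{eq:C3} follows from the same relation for
$W$, once we know that $\nu-\nu'=\alpha_{d-1}\alpha^*_{d-1}-\alpha_0\alpha^*_0$. Now
$\kappa_{-n}-\kappa_n=[n](\kappa_{-1}-\kappa_1)$, so by \eqref{eq:g},
\begin{equation}\label{eq:nu}
\nu=[d](k_{d+1}-k_{3d-1})=[d][d-1](\kappa_{-1}-\kappa_1).
\end{equation}
Hence $\nu-\nu'=[2d-2](\kappa_{-1}-\kappa_1)=k_2-k_{4d-2}$, which is the required
value by \eqref{eq:a}. The same argument applies to the dual.
\end{proof}

Let $\OO=\K[\la,\mu]/(C)$. This is a free $\K[\la]$-module with basis $1,\mu$. Let
$y$ be the orbit in $\OO$ with $y_0=\la$ and $y_1=\mu$.

\begin{definition}
Given $c\in\K$, there is an orbit $\{c_n\}$ with $c_0=c$, unique up to reflection.
The {\em string} of length $m\ge0$ and center $c$ is the polynomial
\[
S_m(\la;c)=(c_{m-1}-\la)(c_{m-3}-\la)\cdots(c_{1-m}-\la).
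\]
\end{definition}

\begin{lemma}\label{lem:string}
For $m\ge1$ we have $S_m(\mu;c)=(c-y_m)S_{m-1}(\la;c)$ in $\OO$.
\end{lemma}

\begin{proof}
This is clear for $m=1$. By induction and Lemma \ref{lem:rank},
\begin{align*}
S_{m+1}(\mu;c_0)&=(c_{-m}-y_1)(c_1-y_m)S_{m-1}(\la;c_1)\\
&=(c_0-y_{m+1})(c_{1-m}-y_0)S_{m-1}(\la;c_1)=(c_0-y_{m+1})S_m(\la;c_0).\qedhere
\end{align*}
\end{proof}

For a polynomial $p$, write $p(\mu)=p^{(0)}(\la)+\mu\,p^{(1)}(\la)$ in $\OO$. For
$p\ne0$ let $p^\sharp=\gcd(p^{(0)},p^{(1)})$. Put
\[
\pi_{i,m}=(\kappa_i-\la)(\kappa_{i-2}-\la)\cdots(\kappa_{i-2m+2}-\la).
\]
For $f\in\LL$, let $\Delta_{i,f}$ be the linear map on $\K[\la]$ that sends
$\pi_{i-1,m}\mapsto f(m)\pi_{i,m}$ for all $m\ge0$.

\begin{lemma}\label{lem:Delta}
For every polynomial $p$,
\[
\Delta_{i,f}\,p=f(0)\bigl(p^{(0)}+\kappa_{i-1}p^{(1)}\bigr)-f(1)(\kappa_i-\la)p^{(1)}.
\]
If $p$ has degree $d\ge1$, then $p^{(1)}$ has degree $d-1$.
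\end{lemma}

\begin{proof}
The formula is clear for $p=1$. Let $p=\pi_{i-1,m}$ with $m\ge1$, and put
$S=S_{m-1}(\la;\kappa_{i-m})$, so that $\pi_{i,m}=(\kappa_i-\la)S$. By Lemma
\ref{lem:string},
\[
p(\mu)=(\kappa_{i-m}-y_m)S=\bigl([m](\kappa_{i-1}-\mu)-[m-1](\kappa_i-\la)\bigr)S.
\]
Both assertions follow, since $f(m)=[m]f(1)-[m-1]f(0)$ and $[d]\ne0$.
\end{proof}

\section{The polynomials $B_i$}

\begin{definition}
Let $V$ be a sharp tridiagonal module. For $0\le i\le d$ put
\[
B_i=\sum_{b=i}^d\hat w_{i,b}\,\pi_{i,d-b}\in U_i[\la],\qquad
\hat w_{i,b}=\frac{w_{i,b}}{[b]!\,[b-i]!},
\]
where $[b]!=[1][2]\cdots[b]$. Let $Y_i\subseteq\K[\la]$ consist of the polynomials
$\varphi(B_i)$, where $\varphi$ is a linear functional on $U_i$. Define $P$ by
$B_0=Pv$.
\end{definition}

Note that $\dim Y_i=\dim\Omega_i$. Up to normalization, $P$ is the Drinfel'd
polynomial of \cite{IT:Drin}. It has leading term $(-\la)^d$, it determines the
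split sequence, and $P(\kappa_0)=\zeta_d/[d]!^2$.

\begin{lemma}\label{lem:level1}
If $d\ge1$ and $P(\kappa_0)\ne0$, then $\dim U_1\ge d-\deg P^\sharp$.
\end{lemma}

\begin{proof}
We first compute $LR$ on $\Omega_1$. Inserting $u_n=\th_{n-1}\th^*_n$ in the left side
of \eqref{eq:rec} at $n=r$ gives $\ep_r$. To see this, add a recurrent sequence so as
to get $(\th_{n-1}-\th_r)(\th^*_n-\th^*_{r+2})$, and use
$\delta_{r-1}+\delta_{r+1}=\beta\delta_r$ and its starred version. By \eqref{eq:g} the
same is true of $\psi_n=[n][n-1]k_{2n-1}$.

Fix $1\le b\le d$. By \eqref{eq:C1}, the sequence $R^{b+1-n}LR^nv-\psi_nR^bv$ is
recurrent for $0\le n\le b+1$. It starts with $0$, $\zeta_1R^bv$. So for some vector
$r_b$,
\begin{equation}\label{eq:loop}
R^{b+1-n}LR^nv=\zeta_1\frac{[n][b+1-n]}{[b]}R^bv
+[n][n-1]\bigl(r_b+(k_{2n-1}-k_{2b+1})R^bv\bigr).
\end{equation}
At $n=b+1$ this reads $LR^{b+1}v=[b+1][b]r_b$. We have $r_d=0$. For $d=1$ this follows
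from the last equation, and for $d\ge2$ it follows by comparing \eqref{eq:loop} at
$n=b=d$ with \eqref{eq:C3} and \eqref{eq:nu}.

By \eqref{eq:C1} and \eqref{eq:C2}, the sequence
\[
u_n=L^{n-1}RL^{b+1-n}R^bv-L^{b-1}R^{b+1-n}LR^nv\qquad(1\le n\le b+1)
\]
is recurrent. It vanishes at $n=b$ and $n=b+1$, so $[b]u_2=[b-2]u_1$. Here
$u_1=\zeta_bRv-\zeta_1w_{1,b}$, and we evaluate $u_2$ by \eqref{eq:loop}. Writing
$H=(LR-\zeta_1)/[2]-k_3$ and $\hat w_{1,d+1}=0$, we obtain
\[
H\hat w_{1,b}=\hat w_{1,b+1}-k_{2b+1}\hat w_{1,b}+\frac{[b-2]\,\zeta_b}{[2]\,[b]!^2}Rv.
\]
Multiply by $\pi_{1,d-b}$ and sum over $b$. Together with the definition of $B_1$,
this gives
\begin{equation}\label{eq:B1}
(H+\la)B_1=(\Delta_{1,f}P)\,Rv,\qquad LB_1=(\Delta_{1,f'}P)\,v,
\end{equation}
where $f(m)=[d-m-2]/[2]$ and $f'(m)=[d-m]$. These two sequences span $\LL$.

We have $B_1(\kappa_1)=\hat w_{1,d}\ne0$, because $\zeta_d\ne0$. Let $G$ be a nonzero
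element of $Y_1$ of least degree. The coefficient of $\la^{d-1}$ in $B_1$ is $\pm Rv$.
So if $\varphi(B_1)$ has degree less than $d-1$, then $\varphi(Rv)=0$, and
$\la\varphi(B_1)\in Y_1$ by \eqref{eq:B1}. Division with remainder now shows that $G$
divides every element of $Y_1$. In particular $G(\kappa_1)\ne0$, and
$\dim Y_1=d-\deg G$. By \eqref{eq:B1}, $G$ divides $\Delta_{1,f}P$ and
$\Delta_{1,f'}P$. By Lemma \ref{lem:Delta} it therefore divides $P^\sharp$.
\end{proof}

\begin{definition}\label{def:tight}
A sharp tridiagonal module $V$ is {\em tight} whenever there are a partition
$\xi=(d_1,\ldots,d_N)$ of $d$ and scalars $c_1,\ldots,c_N$ such that
$\dim V=\prod_l(d_l+1)$, and for $0\le i\le d$ the space $Y_i$ consists of all the
multiples of
\[
G_i=\prod_{l:\,d_l\ge i}S_{d_l-i}(\la;c_l)
\]
that have degree at most $d-i$.
\end{definition}

A tight module has $\dim\Omega_i=\sigma_\xi(i)-i+1$. So Proposition \ref{prop:dim}
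applies, and comparing dimensions gives $\rho(z,t)=\chi_\xi(z,t)$. In particular
$\dim U_1=N=d-\deg G_1$.

\section{The proof of Theorem \ref{thm:exact}}\label{sec:exact}

\begin{proposition}\label{prop:step}
Let $W$ be a tight module for the reduced eigenvalues, with data $(d_l,c_l)$, and let
$\widehat W$ be its double along $x$. Let $\ell$ be the largest $d_l$ such that
$c_l=x_{d_l+1}$, or $0$ if there is none. Then the submodule $V$ generated by
$v=(v',0)$ is tight, with $P=(x_0-\la)P'$ and
\begin{equation}\label{eq:G}
G_i=(x_i-\la)G'_i\quad(i\le\ell),\qquad G_i=G'_i\quad(i>\ell).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:wdouble} and \eqref{eq:a},
\[
\hat w_{i,b}=\bigl(\hat w'_{i,b}+(x_i-k_{2b+i})\hat w'_{i,b-1},\;\;a(b)\hat w'_{i-1,b-1}\bigr).
\]
Put $f(m)=a(d-m)$ and $B'_{-1}=B'_d=0$. Summing over $b$ gives
\begin{equation}\label{eq:Bdouble}
B_i=\bigl((x_i-\la)B'_i,\;\;\Delta_{i,f}B'_{i-1}\bigr).
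\end{equation}
Thus $P=(x_0-\la)P'$ and $Y_i=(x_i-\la)Y'_i+\Delta_{i,f}Y'_{i-1}$.

Let $1\le i\le d$. By Lemma \ref{lem:string}, $G'_{i-1}(\mu)=G'_i(\la)Z_i$, where
$Z_i=\prod_{d_l\ge i}(c_l-y_{d_l-i+1})$. At the point $(\la,\mu)=(x_i,x_{i+1})$, the
element $Z_i$ takes the value $\prod_{d_l\ge i}(c_l-x_{d_l+1})$. This is zero if and
only if $i\le\ell$. By \eqref{eq:a},
\[
f(0)\kappa_{i-1}-f(1)(\kappa_i-x_i)=a(d)\bigl(\kappa_{i-1}+a(d-1)a^*(d+i)\bigr)=a(d)x_{i+1}.
\]
So Lemma \ref{lem:Delta} shows that for every polynomial $p$, the polynomial
$\Delta_{i,f}(pG'_{i-1})$ is divisible by $G'_i$, and the value of the quotient at
$x_i$ is $a(d)\,p(x_{i+1})\,Z_i(x_i,x_{i+1})$. Consequently $Y_i$ consists of all the
multiples of degree at most $d-i$ of the polynomial $G_i$ in \eqref{eq:G}.

These $G_i$ have the form required in Definition \ref{def:tight}. Indeed, replace one
pair $(d_l,c_l)=(\ell,x_{\ell+1})$ by $(\ell+1,x_\ell)$; if $\ell=0$, adjoin the pair
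$(1,x_0)$.

It remains to find $\dim V$. Write $\dim W=(\ell+1)n$. By Lemma \ref{lem:doubletd} and
Proposition \ref{prop:dim},
\begin{equation}\label{eq:dimV}
\dim V\le(\ell+2)n.
\end{equation}
Consider $Q=\widehat W/V$. It vanishes in level $0$, so it is a tridiagonal module for
the eigenvalues $\{\th_i\}_{i=1}^d$, $\{\th^*_i\}_{i=1}^d$. It need not be simple. By
Lemma \ref{lem:gen} it is generated by the image of $(0,v')$. For $0\le i\le d-1$, the
space $\Omega'_{i+1}\oplus\Omega'_i$ contains all the vectors $L^{b-i}R^b(0,v')$, and it
also contains the subspace $\Omega_{i+1}$ of $V$. Therefore
\[
\dim\Omega_i(Q)\le\dim\Omega'_i+\dim\Omega'_{i+1}-\dim\Omega_{i+1}
=\begin{cases}\dim\Omega'_i&(i<\ell),\\ \dim\Omega'_i-1&(i\ge\ell).\end{cases}
\]
If $\ell=0$, the case $i=0$ gives $Q=0$. If $\ell\ge1$, this is the hypothesis of
Proposition \ref{prop:dim} for the partition of $W$ with one part $\ell$ lowered to
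$\ell-1$. In either case $\dim Q\le\ell n$. Since $\dim V+\dim Q=2(\ell+1)n$, equality
holds in \eqref{eq:dimV}.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $P$ have leading term $(-\la)^d$, with $P(\kappa_0)\ne0$. Then there is a simple
tight module with $B_0=Pv$, and with $G_1=P^\sharp$ up to a scalar.
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Write
$P(\mu)=P^\sharp(\la)Z$ in $\OO$. The norm of $P(\mu)$ over $\K[\la]$ is the product of
the $C(\la,c)$ over the roots $c$ of $P$, so it has degree $2d$. By Lemma
\ref{lem:Delta}, $\deg P^\sharp<d$. Hence $Z$ is not a unit, and it vanishes at some
point of the curve $C=0$. Let $x$ be the orbit for which this point is
$(x_{-1},x_0)$.

We have $P(x_0)=0$, so $x_0\ne\kappa_0$ and $P=(x_0-\la)P'$. Let $W$ be the simple
tight module that induction provides for $P'$ and the reduced eigenvalues. Let
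$V\subseteq\widehat W$ be as in Proposition \ref{prop:step}. Then $V$ is tight and
$B_0=Pv$.

We check that $G_1=P^\sharp$. Write $P'(\mu)=G'_1(\la)Z'$. By induction, no nonconstant
polynomial in $\la$ divides $Z'$. We have $P^\sharp=hG'_1$ with $h\in\K[\la]$, and
\begin{equation}\label{eq:h}
hZ=(x_0-\mu)Z'.
\end{equation}
Note that $(x_0-\mu)(x_0-y_{-1})=(\la-x_1)(\la-x_{-1})$. Since $Z$ lies in the ideal
$(\la-x_{-1},\mu-x_0)$, the element $Z(x_0-y_{-1})$ is divisible by $\la-x_{-1}$.
Multiplying \eqref{eq:h} by $x_0-y_{-1}$, we find that $h$ divides $(\la-x_1)Z'$, and
hence divides $\la-x_1$.

If $h$ is constant we are done, because $G'_1$ divides $G_1$, and $G_1$ divides
$P^\sharp$ by Lemma \ref{lem:string}. Otherwise $(x_0-\mu)Z'$ is zero in
$\OO/(\la-x_1)=\K[\mu]/\bigl((\mu-x_0)(\mu-x_2)\bigr)$. Then $Z'(x_1,x_2)=0$. Since $Z'$
is a scalar multiple of $Z_1$, we get $\ell\ge1$, and $G_1=P^\sharp$ by \eqref{eq:G}.

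Finally, let $N$ be a proper submodule of $V$. Then $V/N$ is sharp, with the same
polynomial $P$. By Lemma \ref{lem:level1}, its level $1$ has dimension at least
$d-\deg G_1$, which is the dimension of level $1$ of $V$. So $N$ vanishes in levels $0$
and $1$, and $N=0$ by Lemma \ref{lem:gen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The partition is unique because $\sigma_\xi$ determines $\xi$. By
\cite[Theorem 4.12]{IT:sharpen}, $V$ is a vector space over an extension field of $\K$
of degree $\rho_0$, over which $A,A^*$ is a tridiagonal pair with $\dim V_0=1$. Passing
to this field leaves the spaces $E_iV^{(n)}$ and $E^*_i\D V^*_0$ unchanged, and divides
their dimensions by $\rho_0$. So we may assume $\rho_0=1$. Then only scalars commute
with both $A$ and $A^*$, so the pair is absolutely irreducible. Thus we may also assume
that $\K$ is algebraically closed.

Now $V$ is a simple sharp tridiagonal module, and $P(\kappa_0)\ne0$ by Lemma
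\ref{lem:INT}. By Proposition \ref{prop:exist} and Corollary \ref{cor:unique}, $V$ is
tight. The theorem follows from Lemma \ref{lem:translate} and the comment after
Definition \ref{def:tight}.
\end{proof}

\section{The proof of Theorem \ref{thm:BI}}\label{sec:BI}

Let $\K=\mathbb C$ and $\beta=-2$. Start with the one-dimensional module in level $0$
and double it five times. At step $j$ use
\[
\alpha_h=(-1)^h(h+p_j),\qquad\alpha^*_h=(-1)^{h+j}(h+p^*_j),
\]
where $p_j+p^*_j=6-j$, $\;p_2=p_3=p_4=1$, and $p_1p^*_1=p_5p^*_5=1$. By Lemma
\ref{lem:double}, the module obtained at step $j$ satisfies \eqref{eq:C1},
\eqref{eq:C2} with $\ep_h=(-1)^{j+1}(2h+7-j)$. Repeated use of \eqref{eq:wdouble} gives
the following table.
\[
\begin{array}{c|l|l}
j&\zeta_0,\ldots,\zeta_j&\text{relations}\\ \hline
2&1,\,2,\,-1&\\
3&1,\,0,\,-3,\,6&w_{1,3}+2w_{1,2}+6w_{1,1}=0\\
4&1,\,1,\,-3,\,-6,\,24&w_{1,3}+6w_{1,1}=0,\quad w_{2,4}-2w_{2,3}+12w_{2,2}=0\\
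5&1,\,0,\,-4,\,3,\,48,\,-168&w_{2,4}+12w_{2,2}=0
\end{array}
\]

Let $u$ be transcendental. Choose eigenvalues with $\delta_h=(-1)^h(h+u)$ and
$\delta^*_h=(-1)^h(h+1-u)$. Each sequence has distinct terms for $0\le i\le5$. Also
$\ep_h=2h+2$, $\th_{-1}\ne\th_5$ and $\th^*_{-1}\ne\th^*_5$. So the last module is
tridiagonal by Lemma \ref{lem:cubic}. The sum in Lemma \ref{lem:INT} is a polynomial in
$u$ of degree $6$ with rational coefficients, and so is nonzero. Hence there is a
tridiagonal pair with these eigenvalues and with the last split sequence in the table.
By Corollary \ref{cor:unique}, its module $V$ satisfies
\begin{equation}\label{eq:BI}
L^2R^4v=-12R^2v.
\end{equation}

Abbreviate $w_b=w_{1,b}$. From \eqref{eq:C1} and $\zeta_1=0$ we get
$RLR^2v=-2R^2v-LR^3v$ and $RLR^3v=-3R^3v-\frac12LR^4v$. Using these, \eqref{eq:BI}, and
\eqref{eq:C2} applied to $R^3v$, we find
\[
LRw_1=w_2,\qquad LRw_2=-2w_2-w_3,\qquad LRw_3=-3w_1-6w_2+w_3.
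\]
So the images of $w_1,w_2,w_3$ under $L$, $L(LR)$, $L(LR)^2$ are the multiples of $v$
given by the rows of
\[
\begin{pmatrix}0&-4&3\\-4&5&27\\5&-37&9\end{pmatrix}.
\]
The determinant is $-315$, so $\rho_1\ge3$.

The words of $\W_{(1^5)}$ that contribute to $z^2t^2$ are $L^2R^4$ and $RL^2R^3$. By
Proposition \ref{prop:span} and \eqref{eq:BI}, we have $\rho_{2,2}\le1$. Suppose that
$\rho(z,t)=\chi_\xi(z,t)$. Then $\xi$ is a partition of $5$ with $\rho_1\ge3$ parts, so
$\xi^-$ is $(2,1,1)$ or $(1^4)$. In either case $\W_\xi$ contains both of the above
words. This forces $\rho_{2,2}\ge2$, a contradiction.\qed

\section{Remarks}

We record two further consequences.

\begin{corollary}
For a tridiagonal pair with $\beta\ne-2$, let $\xi$ be as in Theorem \ref{thm:exact}.
As $w$ runs over $\W_\xi$ and $v$ runs over a basis of $V^*_0$, the vectors $wv$ form a
basis of $V$.
\end{corollary}

\begin{proof}
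As in the proof of Theorem \ref{thm:exact}, we may assume $\rho_0=1$. The vectors span
$V$ by Proposition \ref{prop:span} and the proof of Proposition \ref{prop:dim}. Their
number is $\dim V$.
\end{proof}

\begin{corollary}
Assume that $\K$ is algebraically closed and $\beta\ne-2$. Let $V$ be a sharp
tridiagonal module with $\zeta_d\ne0$. Then its maximal proper submodule $N$ is
generated by the spaces $N\cap\Omega_i$.
\end{corollary}

\begin{proof}
Let $N'$ be the submodule that they generate. The module $V/N$ is tight, and the spaces
$\Omega_i$ have the same dimension in $V/N'$ as in $V/N$. By Proposition
\ref{prop:dim}, $\dim V/N'\le\dim V/N$.
\end{proof}

For $\beta=-2$ we have proved only the upper bounds in Theorem \ref{thm:bound}(i) and
Corollary \ref{cor:gauss}. Theorem \ref{thm:BI} shows that a different formula for the
graded shape is needed in that case, and we have not determined it. The example does not
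rule out that Theorem \ref{thm:exact} remains true for $\beta=-2$ after setting $t=1$.

\end{document}
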